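# Shortest Duality Chains between the Toric Phases of the $Y^{p,q}$ Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the least number of Seiberg dualities relating two toric phases of a $Y^{p,q}$ quiver, with arbitrary non-toric phases allowed in between, and we show that every chain of this length consists of toric phases. We also express the ranks of a generic phase in terms of toric data, and prove that no chain between toric phases cascades faster than the toric one. For $dP_3$, in contrast, a non-toric chain can be strictly shorter than every toric one.

## 1 Introduction

D3 branes at the tip of the cone over the Sasaki-Einstein manifold $Y^{p,q}$ [1] carry a superconformal quiver gauge theory with $2p$ nodes [2]. Seiberg duality [3] turns this quiver into infinitely many others, the phases of the theory. They form a graph which is traditionally called the duality tree, although it has many loops. In the toric phases all the gauge groups have the same rank.

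Benvenuti, Hanany and Kazakopoulos [4] described the phases that are reached by dualising only self-dual nodes, those with $N_f=2N_c$. They are arrangements of single and double impurities on a circle, and the dualities move, fuse and split the impurities. That paper left open whether an excursion through non-toric phases could lead to further toric ones, and asked about the structure of the full tree.

The first question has since been answered. Consistent brane tilings with the same toric diagram are related by self-dual moves [5, 6]. Tomonaga has classified the toric non-commutative crepant resolutions of a class of singularities that includes the $Y^{p,q}$ cones, and has connected them by mutations [7]. For del Pezzo cones, and so for $p=2$, even the non-toric phases are known to be connected [8].

These results say that a chain of dualities exists. They do not say whether the non-toric phases provide shorter ones. Finding the least number of dualities between two quivers has recently been approached with machine learning [9], and closely related flip distances are NP-hard to compute [10]. The hard part is the lower bound, which must hold for chains through phases that have never been listed. Shortcuts do occur, and we will exhibit one for $dP_3$.

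In this note we solve the problem for the toric phases of every $Y^{p,q}$. Such a phase is encoded by a height function $t$, and we prove that the distance between two of them in the full tree is
$$\sum_{i=1}^{p}|t_i-t'_i| .$$
Moreover, a chain that visits even one non-toric phase is strictly longer than this. The toric phases therefore form a *convex* subset of the duality tree, which sharpens the statement that they are connected. The same argument gives a formula for the ranks of any phase, an elementary proof that the list of [4] is complete, and a sharp bound on the speed of duality cascades.

Some of the ingredients come from the theory of cluster algebras. The height functions are a periodic version of the Motzkin paths that label the seeds of $Q$-systems [11]. Projection onto a subquiver was used by Muller [12] and by Cao and Li [13], and projections are the usual way to show that shortest paths stay in a face of an exchange graph [14]. The toric phases do not form a face. What makes the method work here is that $p$ projections can be used at once, and that together they account for every step of a toric chain.

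## 2 The toric phases inside the duality tree

We take $p\ge2$ and $-p<q<p$. Negative $q$ gives the charge conjugate quivers. By Seiberg duality on a node we mean the usual rule: reverse the arrows at the node, add the mesons, remove all vector-like pairs, and replace $N_c$ by $N_f-N_c$. We keep track of quivers and ranks, and not of superpotentials. We call a phase toric if its ranks are all equal in the absence of fractional branes.

A *height function* is a sequence of integers with
$$t_{i+p}=t_i+q,\qquad |t_{i+1}-t_i|\le1 . \tag{2.1}$$
Sums over $i$ run over one period, and $t+e_i$ denotes the sequence raised by one at all indices congruent to $i$ modulo $p$.

The quiver $Q(t)$ has $p$ *sites*. Site $i$ consists of two nodes and a doublet $a_i\rightrightarrows b_i$, the field $U_i$. The arrows between consecutive sites are fixed by the slope:

| $t_{i+1}-t_i$ | arrows | name in [4] |
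|---|---|---|
| $+1$ | $b_i\rightrightarrows a_{i+1},\quad a_{i+1}\to a_i,\quad b_{i+1}\to b_i$ | no impurity |
| $0$ | $b_i\to a_{i+1},\quad b_{i+1}\to a_i$ | single impurity |
| $-1$ | $b_{i+1}\rightrightarrows a_i,\quad a_i\to a_{i+1},\quad b_i\to b_{i+1}$ | double impurity |

With $n_1$ single and $n_2$ double impurities, (2.1) says that $n_1+2n_2=p-q$. For $q\ge0$ the $Q(t)$ are thus exactly the quivers of [4], with $a_i$ and $b_i$ the nodes $2i$ and $2i+1$. The three phases of $Y^{4,2}$ have $(t_0,t_1,t_2,t_3)$ equal to $(0,1,1,2)$, $(0,1,2,2)$ and $(0,1,2,3)$.

The arrows leaving $a_i$ are the doublet to $b_i$, and one arrow to $a_j$ for each neighbour $j=i\pm1$ with $t_j=t_i-1$. So $a_i$ is self-dual exactly when site $i$ has no lower neighbour. In that case dualise it, rename the old $b_i$ as $a_i$, and call the dual node $b_i$. The result is $Q(t+e_i)$, as one sees by looking at each neighbour $j$:

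- If $t_j=t_i$, the mesons form the doublet from $b_j$ that the new slope requires.
- If $t_j=t_i+1$, the mesons cancel the doublet into $a_j$ and leave a single impurity.

We call this *raising* site $i$. Its inverse, *lowering*, is the duality on $b_i$, which is self-dual exactly when there is no higher neighbour.

We will need the following observation twice. Let $m$ be a height function, and let $t\ge m$, $t\neq m$, be any integer sequence with $t_{i+p}=t_i+q$. Start at a site with $m_i<t_i$. Whenever there is a neighbour $j$ with $m_j=m_i-1$ and $m_j<t_j$, step to it. This walk never turns back, and it must stop, since $p$ consecutive steps would force $|q|=p$. It stops at a site $i$ with $m_i<t_i$ for which one of two things holds:

- **(A)** site $i$ can be raised in $Q(m)$;
- **(B)** some neighbour $j$ has $t_j=m_j=m_i-1$.

In case (B) we have $t_i\ge t_j+2$. Hence if $t$ is a height function only (A) occurs, and $t$ can be reached from $m$ by raising alone.

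### 2.1 A cone for every phase

Two chains may end on the same quiver without being equivalent. For example, $Q(t)$ returns to itself when every site is raised once, but in the presence of fractional branes its ranks have changed. It is convenient to keep such endpoints apart. In this section a *phase* is therefore a seed of the cluster algebra of the quiver, up to renumbering of the nodes. We return to bare quivers in Section 3.

Choose a reference phase, and let $n_{kl}$ be the number of arrows from $k$ to $l$ in its quiver. Each node of each phase then has a $g$-vector in $\mathbb Z^{2p}$, whose components are labelled by the nodes of the reference [15]. We use the following published facts. The first holds by definition, and the other four follow from Theorem 1.7 of [16], together with [17] for (G5).

- **(G1)** The $g$-vectors of the reference are the unit vectors. A duality changes only the $g$-vector of the dualised node.
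- **(G2)** The $g$-vectors of a phase form a basis of $\mathbb Z^{2p}$. We call their non-negative real span the *cone* of the phase.
- **(G3)** No coordinate takes both positive and negative values on a cone.
- **(G4)** If the reference is dualised on node $k$, each $g$-vector $\theta$ is replaced by $\theta'=\varphi_k(\theta)$, where $\theta'_k=-\theta_k$ and, for $l\ne k$,
$$\theta'_l=\begin{cases}\theta_l+n_{kl}\,\theta_k&\text{if }\theta_k\le0,\\ \theta_l+n_{lk}\,\theta_k&\text{if }\theta_k\ge0.\end{cases}\tag{2.2}$$
- **(G5)** Two chains end on the same phase if and only if they give the same set of $g$-vectors.

The map $\varphi_k$ is a bijection of $\mathbb R^{2p}$. By (G3) it is linear on each cone, so it carries cones to cones. By (G1) and (G2), two phases related by one duality have cones with a common facet of dimension $2p-1$.

The ranks can be read from the $g$-vectors. Let $N_l$ be any anomaly-free ranks of the reference, so that node $k$ has
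$$N_f=\sum_l n_{kl}N_l=\sum_l n_{lk}N_l .$$
In both cases of (2.2) the sum $\sum_l N_l\theta_l$ is unchanged when $N_k$ is replaced by $N_f-N_k$. We can move the reference to any given phase, where the $g$-vectors become unit vectors. It follows that
$$\text{the node with $g$-vector }\theta\text{ has rank }\ \sum_l N_l\,\theta_l . \tag{2.3}$$

One consequence of (G3) will be the source of all our contradictions. Let the reference have quiver $Q(m)$, and let $i,j$ be neighbours with $m_j=m_i-1$. There are then $\kappa\ge1$ arrows from $a_i$ to $a_j$, with $\kappa=1$ unless $p=2$. Write $x=\theta_{a_i}$ and $y=\theta_{a_j}$. Where $x\le0$, the combination $y+\kappa x$ is a coordinate of the reference dualised on $a_i$. Hence
$$\text{on a cone where }x\le0,\text{ the function }y+\kappa x\text{ does not take both signs.}\tag{2.4}$$

### 2.2 Toric cones are products of sectors

Let the reference have quiver $Q(m)$. We regard $\mathbb R^{2p}$ as a product of $p$ planes, one for each site, with coordinates $(u,v)=(\theta_{a_i},\theta_{b_i})$.

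Dualise the reference on $a_i$, whether or not this node is self-dual, and rename the two nodes as before. The site is again a doublet $a_i\rightrightarrows b_i$. By (2.2) its two coordinates transform among themselves, through the map
$$\sigma(u,v)=\begin{cases}(v+2u,\,-u)&\text{if }u\le0,\\ (v,\,-u)&\text{if }u\ge0.\end{cases}$$
A duality on $b_i$ acts by $\sigma^{-1}$. Define the vectors
$$r_k=(1-k,\;k)\quad(k\ge0),\qquad r_{-k}=(1-k,\;k-2)\quad(k\ge1),$$
and let $K_k$ be the sector spanned by $r_k$ and $r_{k+1}$. Direct substitution gives:

- $K_0$ is the positive quadrant, $\sigma(r_k)=r_{k-1}$, and $\sigma(K_k)=K_{k-1}$.
- The sectors cover the plane, apart from the open ray through $(-1,1)$.
- Consecutive sectors meet in a ray, and any other two meet only at the origin.
- $r_k$ and $r_{k+1}$ form a basis of $\mathbb Z^2$, and $u\le0$ on $K_k$ for $k\ge1$.

For $\rho\in\mathbb Z^p$ we write $\Pi(\rho)=\prod_iK_{\rho_i}$.

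Suppose now that $a_i$ is self-dual. Its only outgoing arrows go to $b_i$, so on the half-space $\theta_{a_i}\le0$ the map (2.2) does not touch the other sites. Therefore
$$\text{raising site $i$ of the reference maps }\Pi(\rho)\text{ onto }\Pi(\rho-e_i)\quad\text{if }\rho_i\ge1.\tag{2.5}$$

Take a phase obtained from the reference by raising $m$ to $t$. Relative to itself its cone is $\Pi(0)$. Moving the reference back one step at a time with (2.5), we find that
$$\text{its cone is }\Pi(t-m),\tag{2.6}$$
and that $a_i$ and $b_i$ have $g$-vectors $r_{t_i-m_i}$ and $r_{t_i-m_i+1}$ in the plane of site $i$. By (G5), this phase depends only on $t$.

The same is true for chains that both raise and lower. Given finitely many such chains from an initial phase, lower that phase to some $m$ below all the heights they visit, and take the result as the reference. The phases obtained from it by raising include the initial one. They are closed under raising, and also under any lowering $t\to t-e_i\ge m$, because this undoes the last step of a raising chain through $t-e_i$.

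Hence the endpoint of a chain of self-dual dualities depends only on its height function. We call it $T(t)$. Equation (2.6) gives the cone of $T(t)$ relative to $T(m)$ whenever $m\le t$.

### 2.3 Every phase casts a shadow

Keep $T(m)$ as the reference, and let $T$ be any phase, toric or not. We claim that *the cone of $T$ lies in a single product $\Pi(\rho)$.*

To see this, fix a site $i$. The cone has non-empty interior, so it contains a point $\theta$ whose projection to the plane of site $i$ is interior to some $K_k$. Dualise the reference $|k|$ times on that site, so that the plane transforms by $\sigma^k$. Both site coordinates of $\theta$ are now positive. By (G3) they are non-negative on the whole cone. So the original projection of the cone lies in $\sigma^{-k}(K_0)=K_k$, which proves the claim.

We call $\rho=\rho(T)\in\mathbb Z^p$ the *shadow* of $T$. By (2.6), $T(t)$ has shadow $t-m$ for $t\ge m$.

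Now let $T$ and $T'$ differ by one duality, and let their shadows be $\rho$ and $\rho'$. Their common facet projects into $K_{\rho_i}\cap K_{\rho'_i}$ for every $i$. This imposes one linear condition on the facet if $|\rho_i-\rho'_i|=1$, and two if $|\rho_i-\rho'_i|\ge2$. Conditions at different sites are independent, and a facet satisfies only one. Therefore
$$\sum_i|\rho_i-\rho'_i|\le1 .\tag{2.7}$$
When equality holds, the facet spans a hyperplane whose equation involves *a single site*.

As an example, take the phase $m=(0,1,1,2)$ of $Y^{4,2}$. The node $a_1$ has three flavours per colour, and its dual has rank $2N$. By (2.2) its $g$-vector is the sum of $r_2$ at site $1$ and $r_0$ at site $0$. The new phase is not toric, but it has the shadow $e_1$. Dualising $a_0$ next leaves the shadow where it is. Dualising the node of rank $2N$ then moves the shadow to $e_0+e_1$, and we arrive at the toric phase $(1,2,1,2)$. The excursion has taken three steps, while raising site $0$ and then site $1$ takes two.

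### 2.4 There are no other toric phases

Let $T$ be reached from $T(t^0)$ by $\ell$ dualities, and take $m_i=t^0_i-\ell$ for all $i$. By (2.7), the shadow $\rho$ of $T$ is non-negative.

Write $r_k^{(i)}$ for $r_k$ in the plane of site $i$. Since the cone lies in $\Pi(\rho)$, the $g$-vector of node $k$ is
$$g_k=\sum_i\left(\alpha_{ik}\,r^{(i)}_{\rho_i}+\beta_{ik}\,r^{(i)}_{\rho_i+1}\right),\qquad\alpha_{ik},\beta_{ik}\in\mathbb Z_{\ge0}.\tag{2.8}$$
By (G2), the $2p\times2p$ matrix $G$ formed by the $\alpha_{ik}$ and $\beta_{ik}$ has determinant $\pm1$. The components of $r_k$ add up to $1$ for $k\ge0$, so (2.3) gives
$$N_k=N\sum_i(\alpha_{ik}+\beta_{ik}).\tag{2.9}$$
The ranks of any phase are thus $N$ times the column sums of a non-negative unimodular matrix.

Suppose that all the ranks are equal. The common column sum divides $\det G$, so it is $1$, and $G$ is a permutation matrix. The cone of $T$ is then the whole of $\Pi(t-m)$, where $t=m+\rho$. It remains to show that $t$ is a height function.

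If $t\neq m$, we apply the alternative (A), (B).

- In case (A), raise site $i$ of the reference. By (2.5) the cone is again $\Pi(t-m)$, with the new $m$.
- In case (B), we have $\rho_i\ge1$ and $\rho_j=0$, so $x\le0$ on the cone. The cone contains $r_0^{(j)}$, where $y+\kappa x=1$. It also contains $r^{(i)}_{\rho_i+1}$, where $y+\kappa x=-\kappa\rho_i<0$. This contradicts (2.4).

So (A) occurs repeatedly until $m=t$. The cone is then $\Pi(0)$, and $T=T(t)$ by (G5).

### 2.5 Leaving the toric phases always costs a duality

Let $t$ and $t'$ be height functions. Their pointwise minimum $m$ is also a height function, and we take $T(m)$ as the reference. The two shadows are $t-m$ and $t'-m$. By (2.7), any chain from $T(t)$ to $T(t')$ has at least $\sum_i|t_i-t'_i|$ steps. Lowering $t$ to $m$ and then raising $m$ to $t'$ takes exactly this many.

Consider now any chain of this minimal length. Each of its steps must move the shadow one unit towards $t'-m$. In particular, each step crosses a hyperplane whose equation involves a single site. We will show that the first step is on a self-dual node. It then leads to another toric phase, and induction on the length shows that the whole chain is toric.

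Reversing all arrows and exchanging the names $a_i$ and $b_i$ turns $Q(t)$ into $Q(-t)$, with $q$ replaced by $-q$. This leaves the exchange relations, and so the duality tree, unchanged. We may therefore assume that the first step is on a node $a_i$.

That step keeps every $g$-vector of $T(t)$ except $r^{(i)}_{t_i-m_i}$. The only possible change in the shadow is then an increase of $\rho_i$ by one, and this change must occur. Hence $t'_i>t_i$ and $m_i=t_i$.

Suppose that $a_i$ is not self-dual, so that some neighbour has $t_j=t_i-1$. Then
$$t'_j\ \ge\ t'_i-1\ \ge\ t_i\ >\ t_j ,$$
so $m_j=t_j=m_i-1$, and (2.4) applies to the sites $i,j$. Every phase after the first step has $\rho_i\ge1$, hence $x\le0$. So $y+\kappa x$ has a definite sign on each of these cones.

- The phase just after the first step still contains $r_0^{(j)}$, the $g$-vector of $a_j$. On its cone $y+\kappa x\ge0$.
- The last phase has $\rho_i\ge1$ and $\rho_j\ge1$. On its cone $x\le0$ and $y\le0$, so $y+\kappa x\le0$.

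The sign therefore changes at some step, and the facet crossed at that step spans the hyperplane $y+\kappa x=0$. This equation involves two different sites, which is a contradiction.

Putting the pieces together, we have proved the main result.

> **Theorem.** Let $p\ge2$ and $|q|<p$.
>
> 1. The phases in the duality tree of $Y^{p,q}$ whose ranks are all equal are exactly the $T(t)$.
> 2. The least number of Seiberg dualities leading from $T(t)$ to $T(t')$, with no restriction on the nodes dualised, is $\sum_i|t_i-t'_i|$.
> 3. Every chain of this length dualises only self-dual nodes.

The geometric counterpart of the first statement is contained in [7]. The second and third are, to our knowledge, new. The example of Section 2.3 shows that a non-toric chain can exceed the minimum by exactly one step.

## 3 Distances and cascades for a generic toric phase

### 3.1 The distance between two quivers

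We now stop distinguishing phases with isomorphic quivers. Let $p\ge3$. The double arrows of $Q(t)$ are the $U_i$ and the doublets between sites.

The $U_i$ are the only set of double arrows that touches every node exactly once. A second such set would produce a cycle alternating between $U$ fields and doublets between sites. Each of the latter runs from a $b$ node to the $a$ node of a higher neighbour. The cycle would then climb all the way round the circle, which requires $|q|=p$.

An isomorphism $Q(t)\cong Q(t')$ therefore preserves the sites and their height differences. It acts on the circle as a rotation, or as a reflection when $q=0$. By the Theorem, the least number of dualities that turns the quiver $Q(t)$ into the quiver $Q(t')$ is
$$d=\min_{r,\,c\,\in\,\mathbb Z}\ \sum_i\left|t_i-t'_{i+r}-c\right| .\tag{3.1}$$
For $q=0$ one also minimises over the replacement $t'_i\to t'_{-i}$. There are $p$ rotations to try, and for each of them the best $c$ is a median.

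This distance can be quadratic in $p$. For $Y^{4k,0}$, the phase with only single impurities has constant height. The phase with $2k$ consecutive double impurities has heights $0,1,\dots,2k,\dots,1$. Formula (3.1) gives $d=2k^2=p^2/8$.

In general, the largest distance from the most evenly spread phase, $t_i=\lfloor qi/p\rfloor$, is
$$\frac{p^2-q^2}{8}+O(p).\tag{3.2}$$
To see this, put $s=q/p$. For a height function $t$, let $f$ be the linear interpolation of $t_i-si$ on a circle of length $p$. By (3.1), the distance of $t$ from the evenly spread phase is $\min_c\int|f-c|+O(p)$.

The slopes of $f$ lie between $-(1+s)$ and $1-s$, and each value inside its range is crossed both upwards and downwards. An interval of values of length $\delta$ in this range therefore occupies at least $2\delta/(1-s^2)$ of the circle. Taking $c$ to be the median, we get
$$\int|f-c|\ \le\ 2\int_0^\infty\max\left(0,\ \frac p2-\frac{2z}{1-s^2}\right)dz=\frac{p^2-q^2}{8}.$$
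Equality holds for a triangular wave with the two extreme slopes. Up to $O(1)$, this wave is realised by placing all the double impurities next to each other and using at most one single impurity. This proves (3.2).

### 3.2 Fractional branes

With $M$ fractional branes, the baryonic charges of [4] give the nodes $a_i$ and $b_i$ of $T(t)$ the ranks $\nu(i,t_i)$ and $\nu(i,t_i+1)$, where
$$\nu(i,\tau)=N+M\,(qi-p\tau).$$
Raising a site replaces the rank $\nu(i,\tau)$ by $2\nu(i,\tau+1)-\nu(i,\tau)=\nu(i,\tau+2)$, so the same formula holds in every toric phase. Combining (2.3) and (2.8), we obtain the ranks of an arbitrary phase:
$$N_k=\sum_i\Big[\alpha_{ik}\,\nu(i,h_i)+\beta_{ik}\,\nu(i,h_i+1)\Big],\qquad h=m+\rho .$$

From $T(t)$ to $T(t')$ the sum of the ranks changes by $-2pM\sum_i(t'_i-t_i)$. The Theorem then shows that any chain of $\ell$ dualities that starts and ends on toric phases obeys
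$$\Big|\Delta\sum_kN_k\Big|\le2p\,|M|\,\ell .\tag{3.3}$$
For $M\ne0$, equality holds exactly when the chain only raises or only lowers sites.

The cascades of [18, 19] move through toric phases. The bound (3.3) says that nothing elsewhere in the tree removes colours faster than repeated raising or lowering. This is a statement about all possible chains, and does not depend on which of them a given RG flow selects.

### 3.3 A shortcut for $dP_3$

The Theorem is not a general property of toric singularities. One of the toric phases of $dP_3$ [20] has nodes $A$, $B_1,B_2$ and $C_1,C_2,C_3$. It has three arrows $A\to B_\alpha$, one arrow $B_\alpha\to C_i$ and two arrows $C_i\to A$. Its anomaly-free ranks are
$$A:\ N,\qquad B_{1,2}:\ N\pm\beta,\qquad C_i:\ N+\gamma_i,\qquad\gamma_1+\gamma_2+\gamma_3=0,$$
and we take $\beta$ and the $\gamma_i$ generic. Perform the following five dualities:

- Dualise $B_1$. Its rank becomes $2N-\beta$, so this phase is not toric.
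- Dualise $C_1,C_2,C_3$. Each has $2N-\beta$ flavours, and the ranks become $N-\beta-\gamma_i$.
- Dualise $B_1$ again. It has $3(N-\beta)$ flavours, and its rank becomes $N-2\beta$.

The result is toric. It has two arrows $B_2\to C_i$, one arrow from each $C_i$ to each of $A$ and $B_1$, and three arrows from each of these to $B_2$.

In both the initial and the final quiver only the $C_i$ are self-dual. A toric chain between them must therefore create a rank $N-\gamma_i$ in its first step, and must remove a rank $N-\beta+\gamma_j$ in its last. It must also create the four new final ranks. These six ranks are distinct, and none of them is present at the start. Each duality creates one rank, so every toric chain has at least six steps, while the non-toric chain above has five.

## 4 Conclusions

We have determined how the toric phases of $Y^{p,q}$ sit inside the full duality tree. Every phase projects to a point of $\mathbb Z^p$, and one duality moves this point by at most one unit. The motion of the impurities attains this bound, and every chain through a non-toric phase wastes a step. This gives the exact number of dualities between any two toric phases and the fastest possible cascade.

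We have not classified the non-toric phases, and we do not settle the question of [4] about a Diophantine equation for them. Equation (2.8) reduces their classification to deciding which non-negative unimodular matrices occur over each shadow. The tilting fans of [21] may be the natural geometric setting for that problem. We have also not shown that the toric phases are the only local minima of the total rank, although (2.9) shows that they are the only global ones. In view of the $dP_3$ example, it would be interesting to know which other toric diagrams have a convex set of toric phases.
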